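\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\kmaj}{\texttt{$k$-maj}}
\newcommand{\dto}{\stackrel{d}{\to}}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Limit Laws for Majority Consensus with Any Number of Opinions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \kmaj{} protocol, each of $n$ vertices repeatedly adopts the most frequent opinion among $k$ random samples. Becker and Panagiotou determined the asymptotic distribution of the runtime $R_n$ for two opinions. We determine it for every fixed $k\ge3$ and every number $2\le q\le n$ of opinions, starting from a nearly balanced configuration.

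For fixed $q$ we obtain the joint law of the runtime and the winner for a class of protocols that extends theirs. It depends periodically on $\log n$ and $\log\log n$. As soon as $q\to\infty$ the periodicity disappears: $\lambda(\mu-R_n)$ converges to a standard Gumbel variable, with $\mu$ and $\lambda$ given explicitly over the whole range, including the transition at $q\asymp\sqrt{n/\ln n}$. For example, \texttt{$3$-maj} started from $n$ distinct opinions takes $(3.320\ldots+o(1))\sqrt{n/\ln n}$ rounds, with Gumbel fluctuations of order $\sqrt n/\ln^{3/2}n$.
\end{abstract}

\section{Introduction}

Consider $n$ fully connected vertices, each with one of $q$ opinions. In a round of \kmaj{}, every vertex draws $k$ vertices uniformly with replacement and switches to the opinion that it saw most often, with ties resolved uniformly. The \emph{runtime} $R_n$ is the first round in which a single opinion is left, and that opinion is the \emph{dominating opinion} $D_n$.

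For $q=2$, Becker and Panagiotou~\cite{BP} found the asymptotic distributions of $R_n$ and $D_n$, and they posed the case of more opinions as an open problem. There, the available results give the order of magnitude of $R_n$, in general only up to logarithmic factors~\cite{DRSSV,DA,SS}. We find the asymptotic distribution for the whole range $2\le q\le n$. As in the main theorem of~\cite{BP}, $k$ is fixed and the initial configuration is nearly balanced.

\paragraph{Example: \texttt{$3$-maj}.}
Distribute the opinions as evenly as possible. Let $G$ be a standard Gumbel variable, $\Prob(G\le s)=\exp(-e^{-s})$, and let $G_n$ stand for random variables with $G_n\dto G$. For fixed $q$ we obtain
\[
R_n=\tfrac12\log_{1+1/q}n+\log_2\ln n+O_\Prob(1),
\]
and we describe the law of the last term. If $q\to\infty$ and $q\le\sqrt n/\ln^{10}n$, then
\[
R_n=\tfrac12\log_{1+1/q}\frac{n}{q^2\ln q}+\log_2\ln n+\frac{q}{4\ln q}\big(\ln(4\pi e\ln q)-2G_n\big).
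\]
At the other end of the range, for $q=n$,
\[
R_n=3.320\ldots\sqrt{\frac n{\ln n}}\left(1-\frac{\frac12\ln\ln n-0.882\ldots+G_n}{\ln n}\right).
\]
One formula covers this case and all remaining values of $q$.

\subsection{Model \& Results}

Let $\Delta$ be the set of probability vectors in $\mathbb R^q$, with corners $e_1,\dots,e_q$ and center $\bar p$, and let $\mathbb V=\{z\in\mathbb R^q:\sum_iz_i=0\}$. We write $X_i(t)$ for the number of vertices with opinion $i$ after $t$ rounds, and $p(t)=X(t)/n$. A map $F:\Delta\to\Delta$ defines a protocol: given the past, $X(t+1)$ is multinomial with parameters $n$ and $F(p(t))$. The iterates of $F$ are denoted by $F^{(t)}$, and \emph{whp} means with probability $1-o(1)$.

\begin{definition}\label{def}
We call $F$ a \emph{majority-type update map} if the following hold.
\begin{itemize}\itemsep0pt
\item[(M1)] $F$ is $C^2$ and commutes with permutations of the coordinates, and $DF(\bar p)=\gamma\cdot\mathrm{id}$ on $\mathbb V$ for some $\gamma>1$.
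\item[(M2)] If $p_i>p_j$ for all $j\neq i$, then $F^{(t)}(p)\to e_i$.
\item[(M3)] There are $m\ge2$ and $0<c_1\le1\le c_2$ with $c_1(1-p_i)^m\le1-F_i(p)\le c_2(1-p_i)^m$ for all $i,p$.
\item[(M4)] $\det DF\ne0$ almost everywhere. Moreover, there is $C$ such that at all interior points near $e_1$, in the coordinates $p_2,\dots,p_q$, we have $F_j>0$ and the numbers $E_{jl}=\partial\ln F_j/\partial\ln p_l$, $j,l\ge2$, satisfy $-C(1-p_1)\le E_{jl}\le C$ and $\sum_lE_{jl}\ge m-C(1-p_1)$.
\end{itemize}
\end{definition}

For $q=2$ this includes every majority-type update function of~\cite{BP}. It also includes \kmaj{} for all $k\ge3$ and $q\ge2$, with
\begin{equation}\label{eq:param}
m=\lceil k/2\rceil,\qquad \gamma=\frac{q\,\E M-k}{q-1}=1+\frac\kappa q+O(q^{-2}),\qquad \kappa:=\binom{k-1}2,
\end{equation}
where $M$ is the maximum load when $k$ balls are thrown into $q$ bins. Both claims are verified in Section~\ref{sec:protocols}. For $z\in\mathbb V$ set
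\[
\Phi(z)=\lim_{a\to\infty}F^{(a)}(\bar p+\gamma^{-a}z),\qquad
h(z)=\lim_{j\to\infty}\Big(j-\log_m\big|\ln\big(1-\max_i\Phi_i(\gamma^jz)\big)\big|\Big),
\]
with $a,j\in\mathbb N$. We will see that $h(z)$ is finite if $z$ has a unique largest coordinate, and that $h(\gamma z)=h(z)-1$.

\begin{theorem}\label{thm:fixed}
Fix $q\ge2$, a majority-type update map $F$ and $d\in\mathbb V$, and let $X(0)=n\bar p+d\sqrt n+o(\sqrt n)$. Let $Z$ be Gaussian with mean $d$ and covariances $(q\mathbf 1_{i=j}-1)/(q^2(\gamma^2-1))$. Then the total variation distance between
\[
(R_n,D_n)\qquad\text{and}\qquad\Big(\big\lceil\log_m\ln n+h(Z/\sqrt n)\big\rceil,\ \arg\max_iZ_i\Big)
\]
tends to $0$. In particular, $R_n=\frac12\log_\gamma n+\log_m\ln n+O_\Prob(1)$.
\end{theorem}

The case $q=2$ gives the two limit theorems of~\cite{BP}. Our main result concerns \kmaj{} with $q=q(n)\to\infty$. We say that there are \emph{few} opinions if $q\le\sqrt n/\ln^{10}n$, and then we set
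\begin{equation}\label{eq:few}
\lambda=\frac{2\kappa\ln q}q,\qquad
\mu=\frac12\log_\gamma\frac{\kappa n}{q^2\ln q}+\log_m\ln n+\frac{\ln(4\pi e\ln q)}{2\lambda}.
\end{equation}
Otherwise there are \emph{many} opinions. In that case let
\[
g=\frac\kappa q,\qquad r_0=2\sqrt{n/q},\qquad b(r)=\frac{\kappa}{8n}\,r(r^2-r_0^2),\qquad \sigma(t)=\frac{e^{2gt}-1}{2gn},
\]
and for $\operatorname{Re}\zeta>0$, with principal square roots,
\[
\nu_\zeta=\sqrt{2\zeta},\qquad P_\zeta=\sqrt{2\zeta+b^2},\qquad u_\zeta=P_\zeta-b,\qquad
v_\zeta=\frac{u_\zeta}{2P_\zeta}\Big(\frac1r+\frac{b'}{P_\zeta}\Big),\qquad
\Theta_\zeta(r)=\int_{r_0}^r\frac1{P_\zeta}.
\]
Let $\lambda>0$ be the solution of
\begin{equation}\label{eq:lambda}
\int_{r_0}^\infty\frac{u_\lambda^2}{2P_\lambda}\,dr=\ln\min\{q,\sqrt n\};
\end{equation}
the left side increases from $0$ to $\infty$ with $\lambda$. We omit the subscript when $\zeta=\lambda$. Put $\Sigma^2=\int_{r_0}^\infty P^{-3}$ and $\cB(z)=\sqrt{2\pi z}\,e^{-z}I_1(z)$, where $I_1$ is the modified Bessel function, and set
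\begin{equation}\label{eq:mu}
\mu=\frac1\lambda\left[\int_{r_0}^\infty\Big(u+v+\frac{\kappa\,r\,u\,\sigma(\Theta)}{2P}\Big)dr+\ln\frac{\sqrt{2\pi}\,\lambda\Sigma}{q\,\cB(\nu r_0)}\right].
\end{equation}

\begin{theorem}\label{thm:main}
Fix $k\ge3$. Let $q=q(n)\to\infty$ with $q\le n$, and assume that
\[
\max_i|X_i(0)-n/q|=o\big(\sqrt n/\ln^{3/2}q\big).
\]
Then the runtime of \kmaj{} satisfies
\[
\sup_{s\in\mathbb R}\big|\Prob(R_n>\mu+s/\lambda)-\exp(-e^s)\big|=o(1).
\]
The fluctuations have order $1/\lambda\asymp\min\{q,\sqrt{n/\ln n}\}/\ln q$.
\end{theorem}

Every sequence $q(n)$ has a subsequence that is constant or tends to infinity, so the two theorems together cover all $2\le q\le n$. Opinions may be initially empty. Taking $q=n$ therefore shows that all sufficiently fragmented configurations obey the same law, and in this case the integrals can be evaluated.

\begin{corollary}\label{cor}
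Fix $k\ge3$ and start \kmaj{} from any configuration in which every opinion has $o(\sqrt n/\ln^{3/2}n)$ vertices. Then
\[
R_n=2C_0^{3/2}\sqrt{\frac n{\kappa\ln n}}\left(1-\frac{\frac12\ln(\kappa\ln n)-C_1+G_n}{\ln n}\right),\qquad G_n\dto G,
\]
where
\[
C_0=\frac{\Gamma(1/6)\Gamma(1/3)}{6\sqrt\pi}=1.402\ldots,\qquad
C_1=\frac{2\pi}{3\sqrt3}+\ln\frac{C_0}{2^{1/6}\sqrt3}=0.882\ldots
\]
\end{corollary}

\paragraph{Further Related Work.}
For \texttt{$3$-maj}, Becchetti et al.~\cite{BCN} and Ghaffari and Lengler~\cite{GL} showed that the runtime from a balanced start is $\Theta(q\ln n)$ when $q$ is at most a small power of $n$. Shimizu and Shiraga~\cite{SS} obtained $\widetilde\Theta(\min\{q,\sqrt n\})$ for all $q$, and D'Archivio~\cite{DA} extended this to arbitrary configurations. D'Amore, Rybicki, Shimizu, Shiraga and Vacus~\cite{DRSSV} determined the runtime of \kmaj{} up to polylogarithmic factors for all $k$ and all configurations; see also~\cite{DGGN}. These works allow more general starts than we do, but they do not address leading constants or fluctuations.

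Our proof of Theorem~\ref{thm:fixed} follows the three phases of~\cite{BP}. The functions $\Phi$ and $h$ are built from the Poincar\'e and Green functions of iteration theory~\cite{Mi}. For many opinions we use the classical WKB expansion~\cite{Ol}, which Meerson~\cite{Me} applied, in the physics literature, to the Laplace transform of the blow-up time of a single Brownian particle. Testing against band-limited functions is a standard route to local limit theorems~\cite{Br}.

\paragraph{Open problems.}
We do not treat growing $k$, adversaries, or the convergence of moments. It would also be interesting to classify the limit laws that arise from unbalanced configurations, where a few large opinions compete against many small ones.

\subsection{Proof Overview}

Throughout, $L=\ln n$, the symbol $\E_t$ denotes expectation given the first $t$ rounds, and $\epsilon(t)=p(t)-F(p(t-1))$ is the noise in round $t$. We write $\lesssim$ for an inequality up to a constant factor, and $\asymp$ if it holds in both directions.

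For fixed $q$, only the noise of the first few rounds influences how the process leaves $\bar p$.

\begin{lemma}\label{lem:clt}
In the setting of Theorem~\ref{thm:fixed}, let $t_n=\lfloor\frac12\log_\gamma n\rfloor$. Along any subsequence with $\frac12\log_\gamma n-t_n\to\alpha$, we have $p(t_n+j)\dto\Phi(\gamma^{j-\alpha}Z)$ for every $j\in\mathbb N$.
\end{lemma}

The final rounds are controlled by the next lemma, in which $q$ is arbitrary.

\begin{lemma}\label{lem:end}
Assume (M3). Let opinion $1$ be a largest opinion at time $0$, let $y=1-p_1(0)>0$, $t\in\mathbb N_0$ and $A\ge1$. Then $\Prob(R_n\le t)\le\frac4n(c_1y/2)^{-m^t}$. If $(4c_2Ay)^{m^t}<1/n$, then $\Prob(R_n\le t,\,D_n=1)\ge1-1/A$.
\end{lemma}

Now consider \kmaj{} with $q\to\infty$. An opinion that has broken away from the others takes over quickly.

\begin{lemma}\label{lem:takeover}
Suppose that $L/\sqrt n\le H\le p_1(0)\le1/2$ and $p_j(0)\le p_1(0)/3$ for $j\ne1$. Then, uniformly in such configurations, $R_n=\log_m\ln n+O_\Prob(1/H+\ln q)$.
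\end{lemma}

So the runtime is decided by the first breakaway. Let
\[
\tau=\min\{q,\sqrt{n/L}\},\qquad
H=\begin{cases}\ln^2q/q&\text{for few opinions},\\ L^2/\tau&\text{for many opinions},\end{cases}
\qquad\theta_H=\min\{t:\max_ip_i(t)\ge H\}.
\]

\begin{lemma}\label{lem:break}
In the setting of Theorem~\ref{thm:main}, $\lambda(\theta_H+\log_m\ln n-\mu)\dto-G$. Moreover, whp, at time $\theta_H$ the largest opinion has share at most $2H$ and every other opinion has share at most $H/3$.
\end{lemma}

This lemma is the core of the paper. The opinions interact mainly through
\[
V(t)=\sum_i(p_i(t)-1/q)^2 .
\]
With few opinions, the quantities $1-1/(qp_i)$ evolve almost linearly. The early noise gives each of them an independent Gaussian amplitude, and the largest amplitude determines $\theta_H$.

With many opinions, a breakaway is a rare event to which the noise can contribute along the entire path. Heuristically, the size $x$ of one opinion is a diffusion with space-time generator
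\begin{equation}\label{eq:gen}
\cL_V=\partial_t+\frac x2\partial_x^2+\kappa x\Big(\frac xn-\frac1q-V\Big)\partial_x
=\partial_t+\frac12\partial_r^2+\Big(b(r)-\frac1{2r}-\frac{\kappa rV}2\Big)\partial_r,\qquad r=2\sqrt x .
\end{equation}
We use the coordinates $x$ and $r$ interchangeably. The first breakaway roughly follows the curve $t=\Theta(r)$, so it occurs near $T:=\Theta(\infty)$. Until then $V$ is nearly deterministic. Put $\bar\sigma(t)=\tau e^{2gt}/n$.

\begin{lemma}\label{lem:field}
In the setting of Theorem~\ref{thm:main} with many opinions, whp $|V(t)-\sigma(t)|\le L^{-3/4}\bar\sigma(t)$ for all $t\le\min\{\theta_H,T+2\tau\}$.
\end{lemma}

We then construct functions $\Psi_\zeta$ that are almost annihilated by $\cL_V$ and that are close to $e^{-\zeta t}$ at the level $H$. Integrating over complex $\zeta$ gives a function $U$ that approximates the probability of a breakaway before a given time. We show, directly for the discrete process, that $\prod_i(1-U(t,X_i(t)))$, suitably truncated, is almost a martingale. Hence the rescaled breakaway times form asymptotically a Poisson process with intensity $e^s\,ds$, whose first point is $-G$. The integration loses a factor $\sqrt L$, which is why all relative errors must be $o(L^{-1/2})$.

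\subsection{Technical preliminaries}\label{sec:prelim}

Besides the inequalities of Bernstein, Doob, Burkholder and Efron--Stein we use three published results.
\begin{itemize}\itemsep0pt
\item Freedman~\cite{Fr}: a martingale that starts at $0$, has increments bounded by $D$ and total conditional variance at most $w$, ever exceeds $y$ in absolute value with probability at most $2\exp(-y^2/(2w+2Dy))$. We always apply this by revealing the vertices one at a time.
\item Koml\'os, Major and Tusn\'ady~\cite{KMT}, of which we need only this consequence: a Poisson variable $Y$ with mean $y\ge2$ can be coupled with a standard normal $N$ so that $\|Y-y-\sqrt yN\|_4=O(\ln y)$.
\item Beurling--Selberg approximation, see Vaaler~\cite{Va}. Call $f:\mathbb R\to\mathbb R$ \emph{band-limited} if it is integrable and $f(s)=\int\hat f(\xi)e^{-i\xi s}d\xi$ with $\hat f$ continuous and compactly supported. If $f_0$ is integrable, left-continuous and of bounded variation, then for every $\eta>0$ there are band-limited $f_-\le f_0\le f_+$ with $\int(f_+-f_-)\le\eta$.
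\end{itemize}

\begin{lemma}\label{lem:h}
For a majority-type update map, the limit defining $\Phi$ exists locally uniformly on $\mathbb V$. If $z_i$ is the unique largest coordinate of $z$, then $\Phi(\gamma^jz)\ne e_i$ tends to $e_i$ as $j\to\infty$, the function $h$ is finite and continuous at $z$, and $h(\gamma z)=h(z)-1$. All level sets of $h$ have Lebesgue measure zero.
\end{lemma}

\begin{lemma}\label{lem:kmaj}
The map $F$ of \kmaj{} satisfies (M3) with $m=\lceil k/2\rceil$, $c_1=q^{-m}/2$ and $c_2=2^k$. Moreover, with constants that depend only on $k$, and with $V=\sum_i(p_i-1/q)^2$:
\begin{itemize}\itemsep0pt
\item[(a)] There is $c\in(0,1]$ such that $p_jF_1-p_1F_j\ge cp_1p_j(p_1-p_j)$ for all $j$ whenever $p_1=\max_ip_i$. Hence $F_1\ge p_1\big(1+c\sum_jp_j(p_1-p_j)\big)$.
\item[(b)] $F_i=p_i\big(1+\kappa(p_i-1/q-V)+O(\max_jp_j^2)\big)$.
\item[(c)] If $x=qp$ and $\max_jx_j\le A$, then $qF_i=x_i\big(1+(\gamma-1)(x_i-1-qV)+O(q^{-2}A^k\|x-1\|_\infty^2)\big)$.
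\end{itemize}
\end{lemma}

The rest of this section concerns many opinions, so that $\sqrt n/L^{10}\le\tau\le\sqrt{n/L}$. Set
\[
\ell=\sqrt{L\tau},\qquad r_*=\sqrt{n/\tau}\asymp r_0+\ell,\qquad\varrho=\varrho(r)=\ell+|r-r_0| .
\]
The share $H$ corresponds to $r=2Lr_*$. Fix $K\ge1$. All estimates are uniform over $\lambda/2\le\operatorname{Re}\zeta\le2\lambda$, $|\operatorname{Im}\zeta|\le K\lambda$, with constants depending on $k$ and $K$.

\begin{lemma}\label{lem:scales}
\begin{itemize}\itemsep0pt
\item[(a)] We have $\lambda\asymp L/\tau$, $\nu\asymp L/\ell$ and $\lambda^2\Sigma^2\asymp L$. Further, $\tau\lesssim T\lesssim\tau\ln L$, $\min\{T,1/g\}\lesssim\tau$ and $\bar\sigma(T)\lesssim\ell^{-2}$.
\item[(b)] For all $r>0$ we have $|P_\zeta|\asymp\nu+|b|$ and $|b'|+|b|/r+\ell|b''|\lesssim P/\ell$. If $r\le2\ell$, then $|b|\lesssim r/\tau$ and $P\asymp\nu$.
\item[(c)] If $0\le t\le\Theta(r)+O(\tau)$, then $r\ge r_0-O(\ell)$, $|u_\zeta|\asymp\lambda/P$, and
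\[
P\asymp\frac\varrho\tau\Big(1+\frac\varrho{r_*}\Big)^2,\qquad
\frac{\lambda r\bar\sigma(t)}{P^2}\lesssim\frac1{r_*}\Big(1+\frac\varrho{r_*}\Big)^{-5},\qquad
\frac{r\bar\sigma(t)}P\lesssim\frac1L .
\]
\end{itemize}
\end{lemma}

To define $\Psi_\zeta$, fix a smooth function $\omega$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Put $\beta_\zeta(r)=\omega(r/\ell)\ln\cB(\nu_\zeta r)$ and consider
\begin{equation}\label{eq:psi}
\exp\Big(\beta_\zeta(r)-\int_r^\infty(u_\zeta+v_\zeta)\Big).
\end{equation}
For $r\le\ell$ this has the form $rI_1(\nu_\zeta r)e^{W(r)}$ with $W'=u_\zeta-\nu_\zeta+v_\zeta-1/(2r)$. To make it smooth in $x$ at $0$, fix a smooth nondecreasing $\vartheta$ that equals $3/2$ on $[0,1]$ and the identity on $[2,\infty)$, and put $\hat r=\vartheta(\nu r)/\nu$. Let $\psi_\zeta(r)$ be~\eqref{eq:psi} with $W(r)$ replaced by $W(\hat r)$, which changes nothing for $\nu r\ge2$. Finally set
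\begin{gather*}
J_\zeta(t,r)=\frac\kappa2\int_r^\infty\sigma\big(t+\Theta_\zeta(y)-\Theta_\zeta(r)\big)\frac{y\,u_\zeta(y)}{P_\zeta(y)}\,dy,\\
\Psi^0_\zeta(t,r)=e^{-\zeta t}\psi_\zeta(r),\qquad\Psi_\zeta(t,r)=\Psi_\zeta^0(t,r)\,e^{-J_\zeta(t,\hat r)} .
\end{gather*}

\begin{lemma}\label{lem:test}
Let $r\le4Lr_*$, let $\cD$ be the region $0\le t\le\Theta(r)+2\tau$, and put $\mathrm{err}(r)=\tau^{-1}\big(L^{-3/4}+(\nu\hat r)^{-2}\big)$.
\begin{itemize}\itemsep0pt
\item[(a)] $|\cL_0\Psi^0_\zeta|\lesssim\mathrm{err}(r)|\Psi_\zeta^0|$. For real $\zeta$, the function $\psi_\zeta$ is nonnegative and increasing.
\item[(b)] On $\cD$ we have $J_\zeta=O(1)$, and $|\cL_V\Psi_\zeta|\lesssim\mathrm{err}(r)|\Psi_\zeta|$ whenever $|V-\sigma(t)|\le L^{-3/4}\bar\sigma(t)$.
\item[(c)] If $r\ge Lr_*$, then $\psi_\zeta=1+O(1/L)$ and, on $\cD$, $J_\zeta=O(1/L)$.
\item[(d)] On $\cD$ we have $\psi_\zeta(r)/\psi(r)=\exp\big(-\int_r^\infty(u_\zeta-u)+O(1)\big)$.
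\item[(e)] For $j\in\{1,2,3\}$, the derivatives of order $j$ in $(t,x)$ of $\ln(\Psi_\zeta^0/x)$, and on $\cD$ those of $\ln(\Psi_\zeta/x)$, are bounded by $n^{-j/2+o(1)}$. If $|r-r_0|\le1/\nu$, their first derivatives in $r$ are $O(\nu)$.
\end{itemize}
\end{lemma}

\section{Proofs}

We derive the theorems and the corollary from the lemmas and then prove the lemmas. Lemma~\ref{lem:kmaj} is proved in Section~\ref{sec:protocols}.

\subsection{Proof of Theorem~\ref{thm:main}}

Apply Lemma~\ref{lem:break}, and then Lemma~\ref{lem:takeover} at time $\theta_H$. This gives $R_n=\theta_H+\log_m\ln n+O_\Prob(1/H+\ln q)$. By~\eqref{eq:few} and Lemma~\ref{lem:scales}(a) we have $1/\lambda\asymp\tau/\ln q$, so $1/H+\ln q=o(1/\lambda)$. Thus $\lambda(R_n-\mu)\dto-G$. The distribution functions converge uniformly because the limit is continuous.\qed

\subsection{Proof of Theorem~\ref{thm:fixed}}

It suffices to consider subsequences along which the fractional parts of $\frac12\log_\gamma n$ and $\log_m\ln n$ converge, say to $\alpha$ and $\alpha'$. Let $y=1-\max_ip_i(t_n+j)$, and let first $n\to\infty$ and then $j\to\infty$. By Lemmas~\ref{lem:clt} and~\ref{lem:h}, $y$ is positive whp and tends to $0$ in probability. Also, $j-\log_m|\ln y|$ and the largest opinion at time $t_n+j$ converge jointly to $h(\gamma^{-\alpha}Z)$ and $\arg\max_iZ_i$.

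Fix $\eta>0$ and apply Lemma~\ref{lem:end} at time $t_n+j$ with $A=|\ln y|$. With probability tending to one, the largest opinion wins, and the number of remaining rounds lies between the two numbers $\lceil\log_m\ln n-\log_m|\ln y|\pm\eta\rceil$. Since $h(\gamma^{-\alpha}Z)$ has no atoms, letting $\eta\to0$ yields
\[
\big(R_n-t_n-\lfloor\log_m\ln n\rfloor,\ D_n\big)\dto\big(\lceil\alpha'+h(\gamma^{-\alpha}Z)\rceil,\ \arg\max_iZ_i\big).
\]
As $h(Z/\sqrt n)=t_n+h(\gamma^{t_n}Z/\sqrt n)$, the second pair in the theorem has the same limit after the same shift. On a discrete set, convergence in distribution implies convergence in total variation.\qed

\subsection{Proof of Corollary~\ref{cor}}

Add empty opinions so that $q=n$ and $r_0=2$. Define $\rho$ by $\kappa\rho^3/(8n)=\nu$, so that $\rho=n^{1/4+o(1)}$. At the cost of relative errors $n^{-1/4+o(1)}$ we may replace $b$ by $\nu(r/\rho)^3$ and $\sigma(t)$ by $t/n$, and we may start all integrals except $\int v$ at $0$. Then $\int u$ is proportional to $\lambda^{2/3}$, and its first two derivatives in $\lambda$ are $T$ and $-\Sigma^2$. So $\int u=\frac32\lambda T$ and $\Sigma^2=T/(3\lambda)$.

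Since $u-\lambda/P=u^2/(2P)$, equation~\eqref{eq:lambda} reads $\lambda T=L$. Also $T=C_0\rho/\nu$, because $C_0=\int_0^\infty(1+s^6)^{-1/2}ds$. Hence
\[
T^2=\frac{4C_0^3n}{\kappa L},\qquad\lambda^2\Sigma^2=\frac L3,\qquad\nu^2=\frac{2L}T,\qquad\nu\rho=\frac{2L}{C_0}.
\]
The two summands of $v$ integrate to $\frac12\ln(\rho/r_0)-\frac16\ln2+o(1)$ and $\frac12\ln2+o(1)$. The last integral in~\eqref{eq:mu} becomes
\[
\frac43\int_0^1\!\!\int_0^\infty\frac{1-y/\sqrt{1+y^2}}{\sqrt{1+z^6y^2}}\,dy\,dz=\frac43\int_0^1\frac{\ln(1+z^3)}{z^3}\,dz=\frac{2\pi}{3\sqrt3},
\]
where $y=(r/\rho)^3$ and $zr$ is the integration variable of $\Theta(r)$. Finally, $\cB(z)\sim\sqrt{\pi/2}\,z^{3/2}$ as $z\to0$. Substituting in~\eqref{eq:mu} gives $\lambda(\mu-T)=C_1-\frac12\ln(\kappa L)+o(1)$, and Theorem~\ref{thm:main} applies.\qed

\subsection{Proof of Lemma~\ref{lem:clt}}

Let $z(t)=p(t)-\bar p$, so that $z(t+1)=\gamma z(t)+O(|z(t)|^2)+\epsilon(t+1)$. Consider the martingale $M(t)=\sqrt n\big(z(0)+\sum_{s=1}^t\gamma^{-s}\epsilon(s)\big)$. Since $\E|\epsilon(s)|^2\le1/n$, the variable $\sup_t|M(t)|$ is tight and $\E|M(\infty)-M(t)|^2\lesssim\gamma^{-2t}$. For fixed $s$ we have $p(s)\to\bar p$ in probability. So by the multinomial central limit theorem, any fixed number of the vectors $\sqrt n\,\epsilon(s)$ converge to independent centered Gaussians with covariances $\mathbf 1_{i=j}/q-1/q^2$. Therefore $M(\infty)\dto Z$.

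On the event $\sup_t|M(t)|\le A$, and for $a$ large in terms of $A$, induction over $t\le t_n-a$ gives
\[
|z(t)|\le2A\gamma^t/\sqrt n\qquad\text{and}\qquad z(t)=\gamma^tM(t)/\sqrt n+O(A^2\gamma^{2t}/n).
\]
The noise in the next $a+j$ rounds tends to $0$ in probability. Hence, on this event,
\[
p(t_n+j)=F^{(a+j)}\Big(\bar p+\gamma^{-a}\big(\gamma^{-\alpha}M(\infty)+O(A^2\gamma^{-a})\big)\Big)+o_\Prob(1).
\]
Let $n$, then $a$, then $A$ tend to infinity, and use the locally uniform convergence in Lemma~\ref{lem:h}.\qed

\subsection{Proof of Lemma~\ref{lem:end}}

Let $y_0=y$ and $y_{s+1}=c_1y_s^m/2$, so that $y_t\ge(c_1y/2)^{m^t}$. If $1-p_i(s)\ge y_s$ for all $i$, then $1-F_i\ge2y_{s+1}$ for all $i$. By Chebyshev's inequality, some $1-p_i(s+1)$ is below $y_{s+1}$ with probability at most $\sum_i4F_i/(n(1-F_i))\le2/(ny_{s+1})$. Summing over $s<t$ gives the first claim.

By Markov's inequality, with probability at least $1-1/A$ we have $1-p_1(s+1)\le2^{s+1}Ac_2(1-p_1(s))^m$ for all $s$. As $\sum_sm^{-s-1}\ln(2^{s+1}Ac_2)\le\ln(4Ac_2)$, this implies $1-p_1(t)\le(4c_2Ay)^{m^t}$. If the right side is below $1/n$, then $p_1(t)=1$.\qed

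\subsection{Proof of Lemma~\ref{lem:takeover}}

Lemma~\ref{lem:end} with $y\ge1/2$ and $c_1=q^{-m}/2$ shows that whp $R_n\ge\log_m\ln n-\log_m(2\ln(8q^m))$.

For the upper bound we use Freedman's inequality over many rounds, as in~\cite{DA,SS}. Fix a small $\eta>0$. Stop as soon as $p_1<H/2$, or $p_j>p_1/2$ for some $j\ne1$, or $p_1\ge1-\eta$. Before that, Lemma~\ref{lem:kmaj}(a) gives $F_j/F_1\le p_j/p_1$ and $1/F_1\le1/p_1-c\eta/4$. Consider the first $\lceil8/(c\eta H)\rceil$ rounds. Whp all $|\epsilon_j|$ are $O(\sqrt{LF_1/n})$ in these rounds, and then
\[
\frac{p_j(t+1)}{p_1(t+1)}=\frac{F_j}{F_1}+\frac{\epsilon_j}{F_1}-\frac{F_j\epsilon_1}{F_1^2}+O\Big(\frac L{nH}\Big),\qquad
\frac H{p_1(t+1)}=\frac H{F_1}-\frac{H\epsilon_1}{F_1^2}+O\Big(\frac L{nH}\Big).
\]
The error terms add up to $O(1/L)$. The linear terms form martingales with increments $O(1/(nH))$ per vertex and total variance $O(1/(nH^2))=O(L^{-2})$. So whp, up to and including the stopping time,
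\[
p_j(t)/p_1(t)\le\tfrac13+\tfrac1{10}\ \text{ for all }j\ne1,\qquad H/p_1(t)\le\tfrac{11}{10}-c\eta Ht/4 .
\]
Thus $p_1$ reaches $1-\eta$ within these rounds. By Lemma~\ref{lem:end} with $A=1/(4ec_2\eta)$, another $\log_m\ln n+1$ rounds suffice with probability at least $1-4ec_2\eta$.\qed

\subsection{Proof of Lemma~\ref{lem:break} for few opinions}

In this section let $\Lambda=\ln q$, $x_i=qp_i$, $y_i=1-1/x_i$ and $\tilde V=qV=\frac1q\sum_ix_i^2y_i^2$. Put
\[
w_t=w_0\gamma^t,\qquad w_0^2=\frac q{n(\gamma^2-1)},\qquad\text{so that}\quad w_0\asymp q/\sqrt n\le L^{-10}.
\]
Let $\theta$ be the first time at which $\max_ix_i\ge\Lambda^2$, or $w_t\ge\Lambda^{-1/2}$, or one of the bounds
\begin{equation}\label{eq:apriori}
\|y(t)\|_\infty\le2w_t\sqrt\Lambda,\qquad\tilde V(t)\le2w_t^2\ \text{ if }w_t\ge\Lambda^{-2}
\end{equation}
fails. Then $\theta=O(qL)$, and $1/3\le x_i\le\Lambda^2$ before $\theta$. Write $\bar x_i=qF_i(p(t))$. Whp $q|\epsilon_i(t+1)|\le L\sqrt{q\bar x_i/n}$ for all $i$ and $t<\theta$, so in particular $x_i(\theta)\le2\Lambda^2$. By Lemma~\ref{lem:kmaj}(c),
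\begin{equation}\label{eq:yrec}
y_i(t+1)=\gamma y_i-(\gamma-1)\tilde V\,(1-y_i)+\frac{q\epsilon_i(t+1)}{\bar x_i^2}+O\Big(q^{-2+o(1)}\|y\|_\infty^2+\frac{qL^2}n\Big).
\end{equation}

\medskip\noindent\underline{1. Gaussian amplitudes.}
If a Poisson$(n)$ number of vertices is used in a round, the counts become independent Poisson variables, and count $i$ changes by $O(1+\sqrt nF_i)$ in fourth mean. By~\cite{KMT} we can therefore construct the process together with independent standard normals $N_i(t)$, with $N(t+1)$ independent of the past, such that for $t<\theta$
\[
q\epsilon_i(t+1)=\sqrt{q/n}\,\big(\sqrt{\bar x_i}\,N_i(t+1)+\tilde\epsilon_i(t+1)\big),\qquad\E_t\tilde\epsilon_i=0,\qquad\E_t\tilde\epsilon_i^{\,4}\le q^{-2+o(1)} .
\]
Let $Z_i(t)=\sqrt{\gamma^2-1}\sum_{s=1}^t\gamma^{-s}N_i(s)$. The variables $Z_i=Z_i(\infty)$ are independent standard normals. Whp $\max_{i,t}|Z_i(t)|\le\sqrt{3\Lambda}$, and $|Z_i(t)-Z_i|\le L^{-7}$ whenever $w_t\ge\Lambda^{-2}$.

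Divide~\eqref{eq:yrec} by $w_{t+1}$ and sum over the rounds. Whp the following bounds hold for all $i$ and $t\le\theta$. The $\tilde\epsilon_i$ contribute at most $q^{-1/5}$, by Burkholder's inequality and a union bound. Replacing the coefficient $\bar x_i^{-3/2}=1+O(\|y\|_\infty)$ of $N_i$ by $1$ leaves a martingale with conditionally Gaussian increments and total variance $O(w_0^2L^2)$, which stays below $w_0L^2$. The error terms in~\eqref{eq:yrec} contribute $O(q^{-1+o(1)}+w_0L^2)$. Finally, $y_i(0)/w_0=o(\Lambda^{-3/2})$ by assumption. So
\begin{equation}\label{eq:ysum}
\frac{y_i(t)}{w_t}=Z_i(t)-\frac{\gamma-1}\gamma\sum_{s<t}\frac{\tilde V(s)(1-y_i(s))}{w_s}+o(\Lambda^{-1/2}).
\end{equation}

\medskip\noindent\underline{2. The interaction.}
Rounds with $w_s<\Lambda^{-2}$ have $\tilde V\lesssim w_s^2\Lambda$ and contribute $O(1/\Lambda)$ to~\eqref{eq:ysum}. The other rounds contribute $O(w_t)$. Hence
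\begin{equation}\label{eq:crude}
y_i(t)=w_t\big(Z_i(t)+O(\Lambda^{-1/2})\big).
\end{equation}
Let $w_t\ge\Lambda^{-2}$. Opinions with $|Z_i|\le\Lambda^{1/4}$ have $x_i=1+o(1)$, so by the law of large numbers they contribute $(1+o(1))w_t^2$ to $\tilde V(t)$. The others form whp a fraction of at most $e^{-\sqrt\Lambda/3}$, and they contribute $o(w_t^2)$ because $x_i\le2\Lambda^2$. Thus $\tilde V(t)\sim w_t^2$, and~\eqref{eq:apriori} still holds at time $\theta$. Inserting this and~\eqref{eq:crude} in~\eqref{eq:ysum} gives
\begin{equation}\label{eq:fine}
y_i(t)=w_tZ_i\big(1+w_t^2/2\big)-w_t^2+o(1/\Lambda)\qquad(t\le\theta,\ w_t\ge\Lambda^{-2}).
\end{equation}

\medskip\noindent\underline{3. The maximum.}
Let $Z_{(1)}>Z_{(2)}$ be the two largest amplitudes. By the extreme value theory of Gaussian samples, $Z_{(1)}^2/2=\Lambda-\frac12\ln(4\pi\Lambda)+G_n$, and $\sqrt{2\Lambda}(Z_{(1)}-Z_{(2)})$ converges to an exponential variable. Since $y_i<1$, equation~\eqref{eq:fine} rules out $w_\theta\ge\Lambda^{-1/2}$. So whp $\theta=\theta_H$ and $\max_iy_i(\theta)=1-O(\Lambda^{-2})$. By~\eqref{eq:apriori}, equation~\eqref{eq:fine} applies at this time. It gives $w_\theta^2\sim1/(2\Lambda)$ and $w_\theta Z_{(1)}=1+(1+o(1))/(4\Lambda)$, that is,
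\[
\theta\ln\gamma=-\frac12\ln(2\Lambda w_0^2)+\frac{\frac12\ln(4\pi e\Lambda)-G_n+o_\Prob(1)}{2\Lambda}.
\]
By~\eqref{eq:param} and~\eqref{eq:few} this is the claimed limit. By~\eqref{eq:fine}, every other opinion has $1/x_j=1-y_j\ge w_\theta(Z_{(1)}-Z_{(2)})-o(1/\Lambda)$. This exceeds $3/\Lambda^2$ whp, and then $p_j\le H/3$.\qed

\subsection{Proof of Lemma~\ref{lem:break} for many opinions}

Write $r_i=2\sqrt{X_i}$. For a band-limited $f$ with $\hat f$ supported in $[-K,K]$, define on $\cD$ the real function
\[
U(t,r)=\int\hat f(\xi)\,e^{\zeta\mu}\,\Psi_\zeta(t,r)\,d\xi,\qquad\zeta=\lambda(1+i\xi).
\]

\medskip\noindent\underline{1. The initial value.}
Let $\mathcal A(\zeta)=\int_{r_0}^\infty u_\zeta$ and $\mathcal N(\zeta)=qe^{\zeta\mu}\Psi_\zeta(0,r_0)$. The cutoffs $\omega$ and $\hat r$ change $\ln\Psi(0,r_0)$ by $O(1/L)$. Indeed, $\ln\cB(\nu r)=O(1/L)$ for $r\ge\ell$, while $W'$ and $\partial_rJ$ are $O(1/\ell)$ for $\nu r\le2$; see Section~\ref{sec:test}. So~\eqref{eq:mu} says that
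\begin{equation}\label{eq:N}
\mathcal N(\lambda)\sim\sqrt{2\pi}\,\lambda\Sigma\asymp\sqrt L .
\end{equation}
By~\eqref{eq:lambda}, $\mathcal A(\lambda)-\lambda T=\ln\min\{q,\sqrt n\}$. By Lemma~\ref{lem:scales}, $v=1/(2r)+O(1/\ell)$ on $[r_0,r_0+\ell]$ and $v\lesssim\ell/\varrho^2$ beyond. Hence
\[
q\,\cB(\nu r_0)e^{-\int_{r_0}^\infty v}\asymp q\min\{1,\nu r_0\}^{3/2}\min\{1,r_0/\ell\}^{1/2}=L^{O(1)}\min\{q,\sqrt n\}.
\]
Together with $J=O(1)$, this shows that $\lambda(\mu-T)=O(\ln L)$.

For $\zeta=\lambda(1+i\xi)$ with $|\xi|\le K$, expanding the square root in $P_\zeta$ gives
\[
\mathcal A(\zeta)-\mathcal A(\lambda)=i\xi\lambda T+\tfrac12\xi^2\lambda^2\Sigma^2+O(L|\xi|^3),\qquad
\operatorname{Re}\big(\mathcal A(\zeta)-\mathcal A(\lambda)\big)\gtrsim L\xi^2 .
\]
By Lemma~\ref{lem:test}(b,d), $\ln(\mathcal N(\zeta)/\mathcal N(\lambda))=(\zeta-\lambda)\mu-\mathcal A(\zeta)+\mathcal A(\lambda)+O(1)$. The last term is analytic in $\zeta$ and vanishes at $\lambda$, so it is $O(|\xi|)$. Substitute $\xi=y/(\lambda\Sigma)$. Dominated convergence and~\eqref{eq:N} yield
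\[
\int_{-K}^K|\mathcal N(\zeta)|\,d\xi=O(1),\qquad\int\hat f(\xi)\mathcal N(\zeta)\,d\xi\to2\pi\hat f(0)=\int f .
\]
The assumption on $X(0)$ implies $r_i(0)=r_0+o(1/\nu)$. To see this, use $|r_i-r_0|\le2|X_i-n/q|\sqrt{q/n}$ if $\tau=q$, and $|r_i-r_0|\le2|X_i-n/q|^{1/2}$ otherwise. So by Lemma~\ref{lem:test}(e), $\Psi_\zeta(0,r_i(0))=(1+o(1))\,qp_i(0)\Psi_\zeta(0,r_0)$, and the same holds for $\Psi^0_\zeta$. We conclude that, uniformly in $i$,
\begin{equation}\label{eq:U0}
U(0,r_i(0))=p_i(0)\Big(\int f+o(1)\Big).
\end{equation}

\medskip\noindent\underline{2. A modified process.}
We continue the process beyond the first breakaway in an artificial way. Cut every step $X_i(t+1)-X_i(t)$ to absolute value at most $\lfloor n^{1/3}\rfloor$. Up to a stopping time $\theta$ follow \kmaj{}. For $t\ge\theta$, set $V(t):=\sigma(t)$ and let the $X_i(t+1)$, before cutting, be independent binomials with parameters $n$ and $p_i(1+\kappa(p_i-1/q-\sigma(t)))$.

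Let $\theta_i$ be the first time $t$ at which
\[
\big(t\ge\theta\ \text{ and }\ p_i(t)\ge H/3\big)\qquad\text{or}\qquad t>\Theta(r_i(t))+\tau .
\]
If the first condition holds, opinion $i$ \emph{succeeds}, and we set $S_i=\lambda(\theta_i-\mu)$. Otherwise it is \emph{late}, and $S_i=\infty$. We do not follow opinion $i$ after $\max\{\theta,\theta_i\}$. For real $\zeta$ define the weights
\[
w_i^\zeta(t)=\frac{\Psi_\zeta^0(t,r_i(t))}{q\,\psi_\zeta(r_0)},\qquad w_i=w_i^\lambda,\qquad\text{so that}\quad\sum_iw_i^\zeta(0)\sim1 .
\]
Finally, $\theta$ is the first time at which $\max_ip_i\ge H$, or a step has been cut, or the bound in Lemma~\ref{lem:field} fails, or $\sum_iw_i(t\wedge\theta_i)>L$. This is not circular, since $t\wedge\theta_i$ is known at time $t-1$.

A step changes $\Theta(r_i)$ by at most $2n^{1/6}/\nu=o(\tau)$. Hence $(t,r_i(t))\in\cD$ and $p_i(t)\le2H$ for $t\le\theta_i$, and $\theta_i\le T+2\tau$.

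Consider a step $\delta$ from $x=X_i(t)\in[1,nH]$ at a time $t\le T+2\tau$. It is cut with probability at most $e^{-n^{1/7}}$. So by Lemma~\ref{lem:kmaj}(b),
\[
\E_t\delta=\kappa x\Big(\frac xn-\frac1q-V\Big)+O(xH^2),\qquad\E_t\delta^2=x\big(1+O(n^{-1/2+o(1)})\big),\qquad\E_t|\delta|^3\le xn^{1/4+o(1)} .
\]
By Lemma~\ref{lem:test}(e), within the range of the step, a derivative of $\Psi_\zeta$ of order $j\le3$ is at most $n^{(1-j)/2+o(1)}|\Psi_\zeta|/x$, and at most $n^{-j/2+o(1)}|\Psi_\zeta|$ if it involves only $t$. Taylor's formula therefore gives, for $t<\theta_i$,
\begin{equation}\label{eq:step}
\E_t\Psi_\zeta(t+1,r_i(t+1))=\Psi_\zeta+\cL_{V(t)}\Psi_\zeta+O\big(n^{-3/4+o(1)}|\Psi_\zeta|\big),
\end{equation}
with the right side evaluated at $(t,r_i(t))$. The same holds for $\Psi^0_\zeta$, also when $\theta_i\le t<\theta$. For $x=0$ both sides vanish. Note that $n^{-3/4+o(1)}=o(\mathrm{err}(r))$.

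\medskip\noindent\underline{3. Bounds on the weights.}
Let $\zeta$ be real. Since $V\ge0$ and $\psi_\zeta$ increases, Lemma~\ref{lem:test}(a) and~\eqref{eq:step} give
\begin{equation}\label{eq:super}
\E_tw_i^\zeta(t+1)\le\big(1+O(\mathrm{err}(r_i))\big)w_i^\zeta(t).
\end{equation}
For $t<\theta_i$, either $r_i>\ell$ and $\mathrm{err}(r_i)\lesssim L^{-3/4}/\tau$, or $t\le\ell/\nu+\tau=O(\tau)$. Since always $\mathrm{err}\lesssim1/\tau$, and $T\lesssim\tau\ln L$, the process $w_i^\zeta(t\wedge\theta_i)$ is a supermartingale up to a bounded deterministic factor. In particular,
\begin{equation}\label{eq:weights}
\E\sum_iw_i^\zeta(t\wedge\theta_i)=O(1),\qquad\Prob\Big(\sup_t\sum_iw_i(t\wedge\theta_i)>L\Big)=o(1).
\end{equation}
By Lemma~\ref{lem:test}(d), for $t\le\theta_i$,
\begin{equation}\label{eq:compare}
w_i(t)\lesssim w_i^\zeta(t)\exp\Big(-(\lambda-\zeta)t+\int_{r_0}^{r_i}(u-u_\zeta)\Big).
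\end{equation}
Take $\zeta=(1-\eta)\lambda$. The exponent is then $-\eta\lambda(t-\Theta(r_i))+O(\eta^2L)$. As $\lambda\tau\asymp L$, a small constant $\eta$ gives
\begin{equation}\label{eq:late}
\E\sum_{i\text{ late}}w_i(\theta_i)\le e^{-\Omega(L)} .
\end{equation}
Next take $\zeta=\lambda/2$. If $\nu r_i\le L^{1/3}$, the exponent in~\eqref{eq:compare} is at most $L^{1/3}-\lambda t/2$, because $0\le u-u_\zeta\le\nu$. So the expected total weight at time $t$ of such opinions with $t<\theta_i$ is $O(\min\{1,e^{L^{1/3}-\lambda t/2}\})$. Its sum over $t$ is $O(L^{1/3}/\lambda)=O(\tau L^{-2/3})$. If $\nu r_i>L^{1/3}$, then $\mathrm{err}(r_i)\lesssim L^{-2/3}/\tau$. Together,
\begin{equation}\label{eq:occupation}
\E\sum_i\sum_{t<\theta_i}\mathrm{err}(r_i(t))\,w_i(t)\lesssim L^{-2/3}\ln L .
\end{equation}

\medskip\noindent\underline{4. The first moment.}
Let $U_i(t)$ be the process $U(t,r_i(t))$ stopped at $\theta_i$. If $\operatorname{Re}\zeta=\lambda$, then $\operatorname{Re}u_\zeta\ge u$. So Lemma~\ref{lem:test}(b,d) and~\eqref{eq:N} give $|e^{\zeta\mu}\Psi_\zeta(t,r_i)|\lesssim\sqrt L\,w_i(t)$. By Lemma~\ref{lem:test}(b), \eqref{eq:step} and~\eqref{eq:occupation},
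\begin{equation}\label{eq:drift}
\E\sum_{i,t}\big|\E_tU_i(t+1)-U_i(t)\big|\lesssim L^{-1/6}\ln L=o(1).
\end{equation}
If $i$ succeeds, then $U_i(\theta_i)=e^{-S_i}f(S_i)+O(L^{-1/2}w_i(\theta_i))$ by Lemma~\ref{lem:test}(c). Read $e^{-S_i}f(S_i)$ as $0$ for late $i$. Then~\eqref{eq:weights} and~\eqref{eq:late} give
\begin{equation}\label{eq:terminal}
\E\sum_i\big|U_i(\theta_i)-e^{-S_i}f(S_i)\big|=o(1).
\end{equation}
Combining~\eqref{eq:U0}, \eqref{eq:drift} and~\eqref{eq:terminal}, we obtain for every band-limited $f$ that
\begin{equation}\label{eq:first}
\E\sum_ie^{-S_i}f(S_i)\to\int f .
\end{equation}

\medskip\noindent\underline{5. The Poisson limit.}
Let $\chi:(-\infty,\infty]\to[0,1]$ be a nonzero left-continuous step function that has finitely many jumps and vanishes for large arguments. We claim that
\begin{equation}\label{eq:poisson}
\E\prod_i\big(1-\chi(S_i)\big)\to\exp\Big(-\int\chi(s)e^s\,ds\Big).
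\end{equation}
Fix $\eta>0$, choose band-limited $f_-\le e^s\chi\le f_+$ with $\int(f_+-f_-)\le\eta$, and build $U$ from $f_+$. By~\eqref{eq:terminal}, and by~\eqref{eq:first} for $f_+-f_-$,
\begin{equation}\label{eq:chi}
\E\sum_i|U_i(\theta_i)-\chi(S_i)|\le\eta+o(1).
\end{equation}
Let $\bar U_i=U_i+U_i^--(U_i-1)^+$ be the truncation of $U_i$ to $[0,1]$. Let $\phi(y)$ be one of the convex $1$-Lipschitz functions $y^-$ and $(y-1)^+$, and let $a$ and $a_\phi$ be the one-step drifts of $U_i$ and $\phi(U_i)$. By Jensen's inequality $a_\phi\ge-|a|$, and so $|a_\phi|\le a_\phi+2|a|$. The expected sum of the $a_\phi$ over all rounds is at most $\E\phi(U_i(\theta_i))\le\E|U_i(\theta_i)-\chi(S_i)|$. Therefore
\begin{equation}\label{eq:driftbar}
\E\sum_{i,t}\big|\E_t\bar U_i(t+1)-\bar U_i(t)\big|\le2\eta+o(1).
\end{equation}

It remains to handle the dependence between the opinions. If $Y$ is multinomial with parameters $n$ and $F$, and $\phi_i:\mathbb N_0\to[0,1]$ has Lipschitz constant $l_i$, then
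\begin{equation}\label{eq:decouple}
\Big|\E\prod_i\phi_i(Y_i)-\prod_i\E\phi_i(Y_i)\Big|\le\frac n2\Big(\sum_iF_il_i\Big)^2 .
\end{equation}
To prove this, follow Lindeberg's method and replace, one vertex at a time, the indicator vector of its opinion by a vector of independent Bernoulli$(F_i)$ variables. Given the counts $y$ of the other vertices, let $\Pi(s)=\prod_i\big(\phi_i(y_i)+sF_i(\phi_i(y_i+1)-\phi_i(y_i))\big)$. The expectation is $\Pi(0)+\Pi'(0)$ before the replacement and $\Pi(1)$ after it. Since $|\Pi''|\le(\sum_iF_il_i)^2$ on $[0,1]$, the bound follows.

We apply~\eqref{eq:decouple} for $t<\theta$ to $1-\bar U_i(t+1)$, viewed as a function of the uncut count. This function is constant if $t\ge\theta_i$. Otherwise $F_il_i\le n^{-1+o(1)}w_i(t)$, by the derivative bounds in Step~2. As the weights sum to at most $L$, the error is $n^{-1+o(1)}$ per round and $o(1)$ in total. For $t\ge\theta$ the coordinates move independently. Hence, by~\eqref{eq:chi} and~\eqref{eq:driftbar},
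\[
\Big|\E\prod_i(1-\chi(S_i))-\prod_i(1-\bar U_i(0))\Big|\le3\eta+o(1).
\]
By~\eqref{eq:U0} the last product tends to $\exp(-\int f_+)$. Letting $\eta\to0$ proves~\eqref{eq:poisson}.

\medskip\noindent\underline{6. Back to \kmaj{}.}
By~\eqref{eq:poisson}, the numbers of points $S_i$ in intervals $(-\infty,s_1],(s_1,s_2],\dots,(s_{j-1},s_j]$ converge jointly to those of a Poisson process with intensity $e^s\,ds$. Thus $\min_iS_i\dto-G$. Taking fine partitions shows that whp the minimum is attained only once.

No opinion succeeds before $\theta$, so whp $\theta\le\mu+(\ln L)/\lambda=T+o(\tau)$. By Lemma~\ref{lem:field} and~\eqref{eq:weights}, whp the modified process agrees with \kmaj{} up to $\theta$, and $\theta=\theta_H$.

Finally, we check that no late opinion has caught up. Applying~\eqref{eq:super} between $\theta_i$ and $\theta'=\theta\wedge\lfloor T+2\tau\rfloor$ loses a factor of at most $e^{O(T/\tau)}=L^{O(1)}$. So by~\eqref{eq:late}, the opinions that are late by time $\theta'$ have expected total weight $e^{-\Omega(L)}$ at that time. On the other hand, $p_i(\theta)\ge H/3$ and $\theta\le\mu+(\ln L)/\lambda$ imply $w_i(\theta)\gtrsim L^{-3/2}$, by Lemma~\ref{lem:test}(c) and~\eqref{eq:N}. Hence whp every opinion with $p_i(\theta)\ge H/3$ succeeds at time $\theta$. It follows that $\lambda(\theta_H-\mu)=\min_iS_i$ and that there is only one such opinion. Since $\lambda\log_m\ln n\to0$, the lemma is proved.\qed

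\subsection{Proof of Lemma~\ref{lem:field}}

Let $d_i=p_i-1/q$ and $V_j=\sum_id_i^j$, so that $V_2=V$. Let $\delta_t=e^{gt}/\sqrt n$, so that $\bar\sigma(t)=\tau\delta_t^2$. Stop at $\min\{\theta_H,\lfloor T+2\tau\rfloor\}$, or earlier if the claimed bound fails. Before the stopping time, Lemma~\ref{lem:scales}(a) gives
\[
\tau\delta_t\lesssim L^{-1/2},\qquad\sum_{s\le t}e^{-gs}\lesssim\tau,\qquad V(t)\lesssim\tau\delta_t^2,
\]
and Lemma~\ref{lem:kmaj}(b) gives
\begin{equation}\label{eq:drec}
d_i(t+1)=e^gd_i+\kappa d_i^2-\kappa p_iV+O\big((p_i+1/q)H^2\big)+\epsilon_i(t+1).
\end{equation}
Initially $\|d\|_\infty\le L^{-3/2}\delta_0$, and so $V(0)\le\min\{q\|d\|_\infty^2,2\|d\|_\infty\}\le2\bar\sigma(0)/L$.

Call $i$ \emph{calm} until $|d_i(t)|>L^{1/10}\delta_t$ for the first time. While $i$ is calm, $p_i\lesssim1/\tau$, and the three middle terms of~\eqref{eq:drec} are $O(L^{1/5}\delta_t^2)$. As $\sum_t\delta_t\lesssim L^{-1/2}$, we get $d_i(t)/\delta_t=M_i(t)+o(1)$ up to the end of calmness, where $M_i(t)=\sum_{s\le t}\epsilon_i(s)/\delta_s$.

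Stopped at that time, each martingale $M_i$ has total conditional variance $O(1)$ and increments at most $n^{-1/2}$ per vertex. Since $\sum_iF_i=1$, the total variances sum over $i$ to $O(\tau)$. By Doob's inequality, the expected number of $i$ for which $|M_i|$ reaches $1$ is $O(\tau)$. From there, by Freedman's inequality, it reaches $L^{1/10}/2$ with probability $e^{-\Omega(L^{1/5})}$. So whp at most $\tau L^{-100}$ opinions cease to be calm. Each of them has $|d_i|\le H$, and $\tau\ge\sqrt n/L^{10}$. Thus whp, before the stopping time,
\[
V_4\le L^{1/5}\delta_t^2V+\tau L^{-100}H^4\lesssim L^{1/5}\tau\delta_t^4,\qquad|V_3|\le\sqrt{VV_4}\lesssim\delta_t^2 .
\]

Now square and cube~\eqref{eq:drec}, and use $\sum_ip_id_i=V$ and $\sum_ip_id_i^2=V/q+V_3$. This gives
\begin{align*}
\E_tV(t+1)&=e^{2g}V+1/n+2\kappa(V_3-V^2)+O(n^{-3/2+o(1)}),\\
\E_tV_3(t+1)&=e^{3g}V_3+3\kappa\big(V_4-V^2/q-VV_3\big)+3V/n+O(n^{-2+o(1)}).
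\end{align*}
Outside an event of negligible probability, one vertex changes $V_j(t+1)$ by $O(H^{j-1}/n)$. By the Efron--Stein inequality, $V_j(t+1)$ has conditional variance at most $n^{-j+o(1)}$. Since $e^{gT}=L^{O(1)}$, Doob's inequality shows that the accumulated noise in $V_j$ is whp at most $n^{1/4-j/2+o(1)}$ for $j\in\{2,3\}$, which is negligible below.

The forcing term in the second recursion is $O(L^{1/5}\tau\delta_t^4)$, and $|V_3(0)|\le\delta_0V(0)$. Hence
\[
|V_3(t)|\lesssim L^{-1}\tau\delta_t^3+L^{1/5}\tau^2\delta_t^4+n^{-5/4+o(1)}\lesssim L^{-4/5}\delta_t^2 .
\]
Also $V^2\lesssim\delta_t^2/L$ and $\sigma(t+1)=e^{2g}\sigma(t)+(1+O(g))/n$. The first recursion therefore gives
\[
|V(t)-\sigma(t)|\lesssim\bar\sigma(t)/L+TL^{-4/5}\delta_t^2\lesssim L^{-4/5}\ln L\cdot\bar\sigma(t),
\]
up to and including the stopping time. So whp the claimed bound does not fail.\qed

\subsection{Proof of Lemma~\ref{lem:h}}

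Let $\Phi_a(z)=F^{(a)}(\bar p+\gamma^{-a}z)$. For small $|z|$, (M1) and induction give $|F^{(j)}(\bar p+\gamma^{-a}z)-\bar p|\le2\gamma^{j-a}|z|$ for $j\le a$. So in
\[
D\Phi_a(z)=\prod_{j=1}^a\gamma^{-1}DF\big(\Phi_{a-j}(\gamma^{-j}z)\big)
\]
the $j$th factor is $\mathrm{id}+O(\gamma^{-j}|z|)$, and the $\Phi_a$ are uniformly Lipschitz near $0$. Since $\Phi_{a+1}(z)=\Phi_a(z+O(\gamma^{-a}))$, they converge uniformly there. By the product formula so do their derivatives, and $D\Phi=\mathrm{id}+O(|z|)$. The identity $\Phi_{a+j}(\gamma^jz)=F^{(j)}(\Phi_a(z))$ extends the convergence to all compact sets and gives $\Phi(\gamma z)=F(\Phi(z))$.

By symmetry, $\Phi_i-\Phi_j$ vanishes when $z_i=z_j$. So near $0$ it has the sign of $z_i-z_j$. By (M2), $\Phi(\gamma^jz)\to e_i$ whenever $z_i$ is the unique largest coordinate.

Let $y(p)=1-\max_ip_i$. By (M3), $F$ maps non-corners to non-corners, and $\ln y(F(p))=m\ln y(p)+O(1)$. Hence $\cG(p)=-\lim_tm^{-t}\ln y(F^{(t)}(p))$ exists uniformly off the corners. It is continuous and satisfies $\cG\circ F=m\cG$ and $\cG=-\ln y+O(1)$. In particular it is positive on orbits that tend to a corner. As $h=-\log_m(\cG\circ\Phi)$, all claims but the last follow.

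For the last claim, take an interior point $p$ close to $e_1$ and let $y_t=y(F^{(t)}(p))\le(c_2y_0)^{m^t}$. Scale $p_2,\dots,p_q$ by a common factor $e^s$. Let $a_t\in\mathbb R^{q-1}$ be the derivative at $s=0$ of the vector $(\ln F_j^{(t)})_{j\ge2}$. Then $a_0=(1,\dots,1)$ and $a_{t+1}=Ea_t$, with the matrix $E$ of (M4) evaluated at $F^{(t)}(p)$. So for a constant $C'$, as long as $\min a_t\ge0$,
\[
\|a_t\|_\infty\le C'^{\,t},\qquad\min a_{t+1}\ge m\min a_t-C'y_t\|a_t\|_\infty .
\]
If $y_0$ is small, this gives $\min a_t\ge m^t/2$ for all $t$. Hence $\cG$ decreases at rate at least $1/2$ in $s$. By Fubini's theorem and symmetry, the level sets of $\cG$ are null sets near every corner.

On any bounded set, $\Phi$ is a diffeomorphism followed by an iterate of $F$. By (M4), preimages of null sets under $\Phi$ are null. If $h(z)=c$, then for some $j$ the point $\Phi(\gamma^jz)$ is near a corner and lies in $\{\cG=m^{j-c}\}$. So $\{h=c\}$ is a null set.\qed

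\subsection{Proof of Lemma~\ref{lem:scales}}

Let $z=r-r_0$. For $z\ge0$ we have $b\asymp(z/\tau)(r/r_*)^2$ and $b\ge gz$. For $z\le0$ we have $|b|\le g|z|$. Also $g\tau\le\kappa$. Since $r_*\asymp r_0+\ell$, for $y>0$ we get
\[
\min\{y,y^3\}\lesssim\frac\tau\ell\,b(r_0+\ell y)\lesssim\max\{y,y^3\}.
\]
The integrand in~\eqref{eq:lambda} decreases in $b$. So for $\lambda=cL/\tau$ the integral divided by $L$ lies between two functions of $c$ alone, both of which increase from $0$ to $\infty$. The right side of~\eqref{eq:lambda} is $\sim L/2$, so $\lambda\asymp L/\tau$ and $\nu\asymp\ell/\tau=L/\ell$.

The estimate for $|P_\zeta|$ is immediate, and the formula for $P$ in (c) follows for all $z\ge-O(\ell)$. It gives $\Sigma^2\asymp\ell/\nu^3$ and $T\asymp\tau\ln(2r_*/\ell)$. Here $r_*/\ell\le L^{10}$, and either $r_*=\ell$ or $\tau=q$. This proves (a), apart from the bound on $\bar\sigma$. The rest of (b) follows from $|b'|+|b|/r\lesssim(r+r_0)^2/(\tau r_*^2)$ and $|b''|\lesssim r/(\tau r_*^2)$.

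For $z<0$ we have $|\Theta(r)|\ge g^{-1}\operatorname{arsinh}(g|z|/\nu)$. So $\Theta(r)\ge-O(\tau)$ implies $z\ge-O(\ell)$. Then $|u_\zeta|\asymp\lambda/P$, because $u_\zeta=2\zeta/(P_\zeta+b)$ and $b\ge-O(\nu)$. For $z\ge0$, the bound $b\ge gz$ gives $e^{g\Theta(r)}\le1+2gz/\nu\lesssim\varrho/\ell$, and the range $z\ge r_*$ contributes only $O(\tau)$ to $\Theta$. Therefore, for $t\le\Theta(r)+O(\tau)$,
\[
\bar\sigma(t)\lesssim\frac{\min\{\varrho,r_*\}^2}{r_*^2\,\ell^2}.
\]
Together with $r\lesssim r_*+\varrho$, this yields the remaining claims.\qed

\subsection{Proof of Lemma~\ref{lem:test}}\label{sec:test}

We use the following standard facts~\cite{Ol}. The function $I_1(z)/z$ is entire in $z^2$, and its zeros are purely imaginary and nonzero. We have $(zI_1)'=zI_0$ and $I_0'=I_1$, and $I_0>I_1$ on the positive axis. The function $y=\sqrt zI_1(z)$ solves $y''=(1+\frac3{4z^2})y$. For $|\arg z|\le\pi/4$ and $|z|\ge1/2$, the $j$th derivative of $\ln\cB$ is $O(|z|^{-1-j})$, $j\ge0$.

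In the identities below we drop the subscript $\zeta$ from $P,u,v,\beta,J,\psi$ and $\Psi$; in estimates $P$ stands for $P_\lambda\asymp|P_\zeta|$. By Lemma~\ref{lem:scales}(b),
\[
v_1:=v-\frac1{2r}=-\frac b{2rP}+\frac{ub'}{2P^2}\qquad\text{satisfies}\qquad v_1=O(1/\ell),\quad v_1'=O(\ell^{-2}).
\]
For $\nu r\ge1$ we have $\beta'=O(1/(\nu r^2))$ and $\beta''=O(1/(\nu r^3))$, and both vanish for $r\ge2\ell$.

\medskip\noindent\underline{1. Part (a) for $\nu r\ge2$.}
Here $\psi'/\psi=u+v+\beta'$. The functions $u$ and $v$ satisfy $u^2+2bu=2\zeta$ and $u'+2Pv=u/r$. Substituting in~\eqref{eq:gen} gives
\[
\frac{2\cL_0\Psi^0}{\Psi^0}=\Big[2\nu_\zeta\beta'+\beta''+\beta'^2-\frac3{4r^2}\Big]+2(P-\nu_\zeta)\beta'+v_1'+v_1^2+2v_1\beta' .
\]
The bracket vanishes for $r\le\ell$ by Bessel's equation, and it is $O(\ell^{-2})$ otherwise. For $r\le2\ell$ we have $|P-\nu_\zeta|\lesssim b^2/\nu\lesssim\nu r^2/\ell^2$. So the right side is $O(\ell^{-2}+1/(\nu\ell r^2))=O(\mathrm{err}(r))$.

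\medskip\noindent\underline{2. Bounds on $J$.}
Let $(t,r)\in\cD$. Since $|\Theta_\zeta-\Theta_\lambda|\lesssim\lambda\int P^{-3}\lesssim\tau$ on the relevant range, the argument $w$ of $\sigma$ in the definition of $J$ satisfies $|w|\le\Theta_\lambda(y)+O(\tau)$. By Lemma~\ref{lem:scales}(a), $|\sigma^{(j)}(w)|\le\sigma^{(j)}(|w|)\lesssim\tau^{-j}\bar\sigma(|w|)$. So Lemma~\ref{lem:scales}(c) gives
\begin{equation}\label{eq:J}
|\partial_t^jJ|\lesssim\tau^{-j}\int_r^\infty\frac1{r_*}\Big(1+\frac{\varrho(y)}{r_*}\Big)^{-5}dy\lesssim\tau^{-j}.
\end{equation}
By its definition, $J$ solves the transport equation
\begin{equation}\label{eq:transport}
J_t+PJ_r=-\tfrac\kappa2\sigma(t)\,r\,u ,
\end{equation}
and $\bar\sigma r|u|\lesssim1/\tau$ by Lemma~\ref{lem:scales}(c). Hence $|J_r|\lesssim1/(\tau P)\lesssim1/\ell$. Differentiating~\eqref{eq:transport} in $t$ gives $|J_{tr}|\lesssim1/(\tau\ell)$. Differentiating it in $r$, and using $|P'|\lesssim P/\ell$, $|u'|\lesssim|u|/\ell$ and $\sigma\lesssim\ell^{-2}$, gives $|J_{rr}|\lesssim\ell^{-2}$.

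\medskip\noindent\underline{3. Part (b) for $\nu r\ge2$.}
By~\eqref{eq:transport},
\[
\frac{\cL_V\Psi}\Psi-\frac{\cL_0\Psi^0}{\Psi^0}=-(v_1+\beta')J_r+\frac{J_r^2-J_{rr}}2-\frac{\kappa r}2(V-\sigma)u-\frac{\kappa rV}2(v+\beta'-J_r).
\]
The first two terms are $O(\ell^{-2}+1/(\nu\ell r^2))$, and the third is $O(L^{-3/4}/\tau)$. For the fourth, note that $|v|+|\beta'|+|J_r|\lesssim1/r+\nu/(P\ell)$. So this term is at most a constant times $\bar\sigma+(\nu/\ell)\,r\bar\sigma/P\lesssim\ell^{-2}$.

\medskip\noindent\underline{4. The range $\nu r\le2$, and monotonicity.}
The function $e^{-\zeta t}rI_1(\nu_\zeta r)$ is annihilated by $\partial_t+\frac12\partial_r^2-\frac1{2r}\partial_r$, and its logarithmic derivative in $r$ is $O(1/r)$ in this range. The remaining drift in~\eqref{eq:gen} is $O(r/\tau)$. Further, $|W'|\lesssim|b|+|v_1|\lesssim1/\ell$ and $|W''|\lesssim1/\tau$. So $W(\hat r)$ and $J(t,\hat r)$ have first $r$-derivatives $O(1/\ell)$ and second $r$-derivatives $O(\nu/\ell)=O(1/\tau)$, and these vanish for $\nu r\le1$. Also $J_t=O(1/\tau)$. Thus $\cL_0\Psi^0/\Psi^0$ and $\cL_V\Psi/\Psi$ are $O(1/\tau)=O(\mathrm{err}(r))$.

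Let $\zeta$ be real. For $r\le\ell$, the inequality $I_0>I_1$ gives $\psi'/\psi\ge u-O(1/\ell)$, which is positive because $u\asymp\nu$ there. For $r\ge\ell$ we have $|v|+|\beta'|\lesssim u/L$. So $\psi$ is increasing.

\medskip\noindent\underline{5. Parts (c), (d) and (e).}
If $r\ge Lr_*$, then $\beta=0$ and $\int_r^\infty(|u|+|v|)\lesssim\lambda\tau r_*^2/r^2\lesssim1/L$. With~\eqref{eq:J} this proves (c).

For (d), we have $v_\zeta-v_\lambda=O(1/\ell)$ everywhere and $|v_\zeta|\lesssim\ell/\varrho^2$ for $r\ge r_0+\ell$. So $\int_r^\infty|v_\zeta-v_\lambda|=O(1)$ for $r\ge r_0-O(\ell)$. Also $\beta_\zeta-\beta_\lambda=O(1)$ and $W(\hat r)-W(r)=O(1/L)$.

For (e), measure $t$ and $x$ in units of $\sqrt n$. Then $\lambda,\nu,\tau,\ell,r_*$ all lie between $L^{-C}$ and $L^C$ for some $C$, and $g$ and $r_0$ are at most $L^C$. For $\nu r\ge1$, the explicit formulas, \eqref{eq:J} and~\eqref{eq:transport} bound all derivatives in question by powers of $L$. For $\nu r\le1$, the dependence on $x$ is only through $I_1(\nu_\zeta r)/r$. Up to a constant factor, this is a fixed analytic function of $\zeta x$ without zeros in the relevant compact range. This proves the first claim. The second follows in the same two ranges, since $|u|+|v|+|\beta'|+|J_r|+1/r\lesssim\nu$ if $\nu r\ge1$ and $|r-r_0|\le1/\nu$.\qed

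\section{Majority-type Protocols}\label{sec:protocols}

\noindent\textbf{Two opinions.}
Let $f$ be a majority-type update function in the sense of~\cite{BP}. That is, $f$ is $C^{m+1}$, convex on $[0,1/2]$, and satisfies $f(1-y)=1-f(y)$, $f'(1/2)=\gamma>1$ and $f(y)=cy^m+O(y^{m+1})$ with $c>0$ and $m\ge2$. Set $F(p)=(f(p_1),f(p_2))$. Convexity gives $f'>0$ on $(0,1)$ and $f(y)<y$ on $(0,1/2)$. Moreover, $1-F_i=f(1-p_i)$ and $yf'(y)/f(y)=m+O(y)$. These facts give (M1)--(M4).

\medskip\noindent\textbf{Proof of Lemma~\ref{lem:kmaj}.}
Opinion $i$ can lose only if at least $m$ draws differ from $i$, so $1-F_i\le2^k(1-p_i)^m$. Some $j\ne i$ has $p_j\ge(1-p_i)/q$. If the first $m$ draws equal $j$, then $j$ is adopted with probability at least $1/2$. This gives (M3).

For (a) we use a pairing of samples that appears in~\cite{DGGN}; a related bound that is uniform in $k$ is proved in~\cite{DRSSV}. Let $j\ne1$. Let $w(a,a')p_1^ap_j^{a'}$ be the probability that $1$ is drawn $a$ times, $j$ is drawn $a'$ times, and $1$ is adopted. By symmetry,
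\[
p_jF_1-p_1F_j=p_1p_j\sum_{a\ge\max\{a',1\}}w(a,a')\big(p_1^{a-1}p_j^{a'}-p_j^{a-1}p_1^{a'}\big).
\]
Only the terms with $a=a'$ can be negative. The terms $(a,a)$ and $(a+1,a-1)$ add up to
\[
\big(w(a+1,a-1)-w(a,a)\big)(p_1p_j)^{a-1}(p_1-p_j).
\]
This is nonnegative: the multinomial coefficient shrinks by the factor $a/(a+1)\ge1/2$, while a tie turns into a sure win. For $a=1$, the difference of the coefficients is at least $\binom k2-(k-1)=\kappa$ times the probability that $k-2$ draws are distinct and avoid $1$ and $j$. That probability is at least $1-k^2p_1$, which proves (a) if $p_1\le1/(2k^2)$. Otherwise use the unpaired term $(k,0)$, which is at least $p_1^{k-2}(p_1-p_j)$. The second statement in (a) follows by summing over $j$.

For (b) and (c), classify the samples by their pattern of equal draws and apply inclusion--exclusion. This shows that $F_i/p_i$ is a polynomial, depending only on $k$, in $p_i$ and the power sums $s_j=\sum_lp_l^j$, $j\ge2$. Give $p_i$ weight $1$ and $s_j$ weight $j-1$. Up to terms of weight at least $2$, samples with distinct entries contribute $1-(k-1)p_i-\kappa s_2$, and samples in which $i$ occurs twice contribute $\binom k2p_i$. So
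\[
F_i/p_i=1+\kappa(p_i-s_2)+Q,\qquad s_2=1/q+V,
\]
where all monomials of $Q$ have weight between $2$ and $k-1$. This gives (b). In the setting of (c) we have $s_j=q^{1-j}(1+O(A^{j-2}qV))$, and $Q$ vanishes at $\bar p$. Hence $Q=c_q(x_i-1)+O(q^{-2}A^k\|x-1\|_\infty^2)$ with $c_q=O(q^{-2})$. This gives (c), and also $DF(\bar p)=\gamma\cdot\mathrm{id}$ with $\gamma=1+\kappa/q+c_q$.\qed

\medskip\noindent\textbf{\kmaj{} is of majority type.}
Applying Lemma~\ref{lem:kmaj}(a) near $\bar p$ shows that $\gamma>1$, so (M1) holds. To compute $\gamma$, let $N_j$ be the number of draws equal to $j$ in a uniform sample. For $z\in\mathbb V$,
\[
DF_1(\bar p)z=q\sum_jz_j\,\E[N_j;\,1\text{ is adopted}]=z_1\Big(\E M-\frac{k-\E M}{q-1}\Big),
\]
which is~\eqref{eq:param}. If opinion $1$ is the unique largest one, then by Lemma~\ref{lem:kmaj}(a) the ratios $p_j/p_1$ do not increase along the orbit. So $F_1-p_1\ge c'p_1^2(1-p_1)$ along the orbit for some $c'>0$, and (M2) follows.

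Finally, $\det DF$ is a polynomial that does not vanish at $\bar p$. For $j\ge2$, the polynomial $F_j$ is a nonzero combination, with nonnegative coefficients, of monomials $p_1^{k-|a|}\prod_{l\ge2}p_l^{a_l}$ with $m\le|a|\le k$. Thus $E_{jl}$ is an average of the numbers $a_l-(k-|a|)p_l/p_1$, with weights that do not depend on $l$. This gives (M4).

\begin{thebibliography}{99}\small\itemsep0pt
\bibitem{BCN} L.~Becchetti, A.~Clementi, E.~Natale, F.~Pasquale, R.~Silvestri, and L.~Trevisan. Simple dynamics for plurality consensus. \emph{Distributed Computing} 30, 2017.
\bibitem{BP} J.~Becker and K.~Panagiotou. Limit laws for consensus protocols on the complete graph. arXiv:2605.19131, 2026.
\bibitem{Br} L.~Breiman. \emph{Probability}. Addison-Wesley, 1968.
\bibitem{DRSSV} F.~d'Amore, J.~Rybicki, N.~Shimizu, T.~Shiraga, and R.~Vacus. Nearly-optimal time-sample trade-off in consensus dynamics. arXiv:2610.40562, 2026.
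\bibitem{DA} N.~D'Archivio. Consensus time in 3-Majority and 2-Choices is determined by the maximum initial opinion density. arXiv:2606.11778, 2026.
\bibitem{DGGN} N.~D'Archivio, G.~Giakkoupis, F.~Giroire, and E.~Natale. Plurality consensus for $h$-Majority via first-repetition rules. arXiv:2611.16037, 2026.
\bibitem{Fr} D.~A. Freedman. On tail probabilities for martingales. \emph{Ann. Probab.} 3:100--118, 1975.
\bibitem{GL} M.~Ghaffari and J.~Lengler. Nearly-tight analysis for 2-choice and 3-majority consensus dynamics. In \emph{Proc. PODC}, 2018.
\bibitem{KMT} J.~Koml\'os, P.~Major, and G.~Tusn\'ady. An approximation of partial sums of independent RV's, and the sample DF.~I. \emph{Z. Wahrsch. Verw. Gebiete} 32:111--131, 1975.
\bibitem{Me} B.~Meerson. Short-time blowup statistics of a Brownian particle in repulsive potentials. arXiv:2509.01252, 2025.
\bibitem{Mi} J.~Milnor. \emph{Dynamics in One Complex Variable}. Princeton University Press, third edition, 2006.
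\bibitem{Ol} F.~W.~J. Olver. \emph{Asymptotics and Special Functions}. Academic Press, 1974.
\bibitem{SS} N.~Shimizu and T.~Shiraga. 3-Majority and 2-Choices with many opinions. In \emph{Proc. PODC}, 2025. arXiv:2503.02426.
\bibitem{Va} J.~D. Vaaler. Some extremal functions in Fourier analysis. \emph{Bull. Amer. Math. Soc.} 12:183--216, 1985.
\end{thebibliography}

\end{document}
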